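\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Irrational and non-computable translation numbers\\ in cubulated groups and mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a hyperbolic group, translation numbers are rational for every finite generating set. We determine what happens under non-positive curvature: the translation numbers occurring in biautomatic groups, or in cocompactly cubulated groups, are exactly the non-negative right-computable reals. All of them occur in the fundamental group of a single compact non-positively curved square complex. The same construction gives a square complex group in which one cannot decide whether two elements have conjugate powers. By a second method, based on quasimorphisms, we find irrational translation numbers in $F_2\times F_2$, in right-angled Artin groups over graphs with an induced square, in braid groups on at least five strands, and in mapping class groups of complexity at least three.
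\end{abstract}

\tableofcontents

\section{Introduction}

Fix a group $G$ with a finite generating set $S$. The speed at which the powers of an element $g$ move through the Cayley graph is measured by its \emph{translation number}
$$\tau_S(g):=\lim_{n\to+\infty}\frac{\|g^n\|_S}{n}.$$
Gersten and Short introduced this invariant in their study of biautomatic groups, where they proved it to be positive for elements of infinite order \cite{GS}. The model for much of the later work is Gromov's theorem: in a hyperbolic group, and for every choice of $S$, translation numbers are rational with bounded denominators \cite{Gro,Swe,Del}.

Beyond hyperbolic groups, rationality is known for many preferred metrics. It holds for the defining generators of certain small cancellation groups \cite{Kap}, for Garside groups generated by their simple elements \cite{LL}, and for the combinatorial metric of a CAT(0) cube complex \cite{Hag}. It also holds in several locally infinite hyperbolic graphs: curve graphs \cite{Bow}, extension graphs of right-angled Artin groups \cite{BSS}, and, under mild hypotheses, crossing and contact graphs of quasi-median graphs \cite{Gen}. In the latter setting, Genevois also gives an algorithm computing translation lengths. Finally, Hughes and Valiunas used the rationality of stable lengths measured along a biautomatic structure to show that a certain CAT(0) group is not biautomatic \cite{HV}.

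Gromov's theorem, however, requires no preferred metric, and one may ask how much of it survives under non-positive curvature. Conner found irrational translation numbers in polycyclic groups \cite{Con}, but to our knowledge no example was known in a biautomatic group. So the question is: which real numbers are translation numbers in biautomatic groups, or in groups acting geometrically on CAT(0) cube complexes?

There is one evident restriction. A real number is \emph{right-computable} if it is the infimum of a computable sequence of rationals. As $\tau_S(g)=\inf_n\|g^n\|_S/n$, translation numbers are right-computable in any group with solvable word problem. Our first main result shows that there is no other restriction, even in dimension two. We write $S^k$ for the generating set formed by the elements of $S$-length at most $k$.

\begin{thm}\label{thm:Universal}
There exist a compact non-positively curved square complex $X$ and a finite generating set $S$ of $G:=\pi_1(X)$ with the following properties.
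\begin{itemize}
\item[(i)] Every positive right-computable real is equal to $\tau_{S^k}(g)$ for some $g\in G$ and $k\geq1$.
\item[(ii)] No algorithm computes, from an element $g\in G$, an integer within distance $1$ of $\tau_S(g)$.
\end{itemize}
\end{thm}

Such a group $G$ is biautomatic \cite{NR}, and both biautomatic groups and CAT(0) groups have solvable word problem. The question above therefore has a complete answer.

\begin{cor}
The translation numbers of biautomatic groups, taken over all finite generating sets, are exactly the non-negative right-computable reals. The same holds for cocompactly cubulated groups and for CAT(0) groups.
\end{cor}

The construction also has a consequence that involves no choice of generators. The conjugacy problem is solvable in biautomatic groups \cite{GS}, and Lee and Lee used translation numbers to decide whether two braids have conjugate powers \cite{LL}. In general, this cannot be done.

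\begin{thm}\label{thm:Power}
There exists a compact non-positively curved square complex in whose fundamental group no algorithm decides, given $g$ and $h$, whether $g^m$ and $h^n$ are conjugate for some non-zero integers $m,n$.
\end{thm}

Finitely presented groups in which conjugacy is decidable but conjugacy of powers is not were constructed by Olshanskii and Sapir \cite{OS}. The new feature here is non-positive curvature.

These complexes are built to simulate Turing machines, so one might hope that Gromov's theorem persists in more familiar groups. Our second main result shows that it does not.

\begin{thm}\label{thm:Irrational}
Let $G$ be one of the following groups:
\begin{itemize}
\item a finitely generated group that retracts onto a direct product of two acylindrically hyperbolic groups, for instance $F_2\times F_2$, a product of two non-elementary hyperbolic groups, or a right-angled Artin group whose graph contains an induced $4$-cycle;
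\item the mapping class group of an orientable surface of genus $\mathsf g$ with $\mathsf p$ punctures, where $3\mathsf g-3+\mathsf p\geq3$;
\item the braid group on $n\geq5$ strands.
\end{itemize}
Then there are a finite generating set $S$ of $G$ and an element $g\in G$ such that $\tau_S(g)=3+\sqrt5$.
\end{thm}

In particular, no power of $g$ acts as a translation on a bi-infinite geodesic of the Cayley graph. This contrasts with the axis theorems of \cite{Bow,Hag,Gen}, which apply to other graphs on which these groups act.

Theorem~\ref{thm:Universal} rests on a way of realising any length-preserving rewriting system inside a square complex. Non-positive curvature forces the squares to behave like Wang tiles that are deterministic in all four diagonal directions. Such tiles were studied in \cite{KP,Luk}, and it is delicate to compute with them. We avoid the difficulty by recording each rewriting step on an auxiliary track, which is then erased by a linear bireversible automaton, of the type that appears in \cite{BDR}. The passage from machines to rewriting systems follows Post \cite{Pos}. Right-computable reals are also known to describe the entropies of multidimensional subshifts of finite type \cite{HM} and the stable commutator lengths in recursively presented groups \cite{Heu}.

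For Theorem~\ref{thm:Irrational}, we view the factors of a product of two free groups as two stacks, in the spirit of Mihailova's construction \cite{Mih}. Our generators pass a word back and forth between the stacks while applying the Fibonacci substitution. A quasimorphism then certifies that there is no faster way to reach the powers of $g$. This certificate can be carried over to other groups, using \cite{HO} for products and \cite{BBF,BBFS} for mapping class groups.

Several questions are left open. We do not know whether translation numbers in right-angled Artin groups or mapping class groups can be transcendental or non-computable, nor what happens for surfaces of complexity two. Our results also do not decide whether the positive translation numbers of a biautomatic group, for a fixed generating set, are bounded away from zero.

\section{Word lengths and quasimorphisms}

\subsection{Generalities}

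Generating sets are finite and symmetric. Translation numbers are invariant under conjugation and satisfy $\tau_S(g^n)=|n|\tau_S(g)$. Since $\|g\|_{S^k}=\lceil\|g\|_S/k\rceil$, we also have $\tau_{S^k}=\tau_S/k$. For a word $V$ and a letter $x$, we denote by $|V|$ the length of $V$, by $|V|_x$ the number of occurrences of $x$, and by $V^\rev$ the word $V$ read backwards. Subwords always consist of consecutive letters.

Let $X_0$ be a compact square complex with one vertex, and give each edge $e$ a positive integer weight $w(e)$. For $g\in\pi_1(X_0)$, let $\|g\|_w$ be the least total weight of an edge loop representing $g$, and set $\tau_w(g):=\lim\|g^n\|_w/n$. Weights can be traded for a free factor.

\begin{lemma}\label{lem:Weights}
There exist a finite rose $R$ and a generating set $S$ of $\pi_1(X_0\vee R)$ such that $\|g\|_S=\|g\|_w$ for all $g\in\pi_1(X_0)$.
\end{lemma}

\begin{proof}
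Let $X'$ be obtained from $X_0$ by subdividing each edge $e$ into $w(e)$ edges, and let $X''$ be obtained from $X'$ by identifying all its vertices. Then $\pi_1(X'')$ is the free product of $\pi_1(X_0)$ with a free group of finite rank, and it is generated by the set $S$ of oriented edges of $X''$. The length $\|\cdot\|_S$ is the distance in the one-skeleton of the universal cover of $X''$. This cover is a tree-like union of copies of the universal cover of $X'$, glued at cut-vertices. So a geodesic between two vertices of one copy stays in that copy.
\end{proof}

If $X_0$ is non-positively curved, then so is $X_0\vee R$.

\subsection{Quasimorphisms}

A map $q:G\to\mathbb R$ is a \emph{quasimorphism} if its \emph{defect} $\sup_{g,h}|q(gh)-q(g)-q(h)|$ is finite. It is \emph{antisymmetric} if $q(g^{-1})=-q(g)$ for all $g$. Every quasimorphism $q$ is at bounded distance from an antisymmetric one, namely $g\mapsto(q(g)-q(g^{-1}))/2$.

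In a free group with a fixed basis, a \emph{run} of a reduced word is a maximal subword all of whose letters have the same sign.

\begin{lemma}\label{lem:Runs}
Let $f$ be a real function on non-empty positive words such that $|f(PP')-f(P)-f(P')|\leq D$ for all $P,P'$. For a reduced word $x$, set
$$\hat f(x):=\sum_{P\text{ positive run}}f(P)-\sum_{P^{-1}\text{ negative run}}f(P).$$
Then $\hat f$ is an antisymmetric quasimorphism.
\end{lemma}

\begin{proof}
Antisymmetry is clear. If a product $xy$ is reduced, at most two runs merge, so $|\hat f(xy)-\hat f(x)-\hat f(y)|\leq D$. In general, write $x=x't$, $y=t^{-1}y'$ and $xy=x'y'$ as reduced products. Applying the previous inequality three times bounds the defect by $3D$.
\end{proof}

\section{Square complexes}

\subsection{Simulating rewriting systems}

\begin{definition}
A \emph{homogeneous system} is a finite alphabet $\Sigma$ together with finitely many \emph{rules} $u\to v$, where $u,v$ are non-empty words over $\Sigma$ of the same length. We write $V\equiv V'$ if one can pass from $V$ to $V'$ by applying rules to subwords, in either direction. Given $w:\Sigma\to\mathbb Z_{>0}$, extended additively to words, we set
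$$\mu_w(V):=\min\{w(V')\mid V'\equiv V\}.$$
\end{definition}

Notice that $\mu_w(VV')\leq\mu_w(V)+\mu_w(V')$, so the limit of $\mu_w(U^n)/n$ exists for every word $U$. Our goal is to realise these limits as translation numbers.

Fix a homogeneous system, and let $m\geq1$ bound the lengths of the words in its rules. We define two finite directed graphs $T$ and $D$, whose edges carry a \emph{bottom} label and a \emph{top} label.

The graph $T$ has a base vertex $o$. For every $x\in\Sigma$, it has a loop at $o$ of \emph{type} $(x,x)$. For every rule $u_1\cdots u_k\to v_1\cdots v_k$, it has a directed cycle of length $k$ based at $o$, whose successive edges have types $(u_1,v_1),\ldots,(u_k,v_k)$. These loops and cycles meet only at $o$. Choose a finite vector space $B$ over $\mathbb Z/3$ and an injection $\kappa$ from the edges of $T$ to $B$. An edge $e$ of type $(x,y)$ receives the bottom label $(x,\kappa(e))$ and the top label $(y,\kappa(e))$.

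The graph $D$ has vertex-set $B$. For all $x\in\Sigma$ and $s,t\in B$, it has an edge from $s$ to $t$ with bottom label $(x,t+s)$ and top label $(x,t-s)$.

Set $E:=T\sqcup D$. Two edges of $E$ with the same origin, or with the same terminus, have distinct bottom labels and distinct top labels. In other words, the two labellings are immersions from $E$ to the rose with edge-set $\Sigma\times B$. Let $X_0$ be the complex obtained by gluing $E\times[0,1]$ to this rose, along the bottom labelling on $E\times\{0\}$ and the top labelling on $E\times\{1\}$.

The square complex $X_0$ has one vertex. Its \emph{horizontal} edges are the edges of the rose, its \emph{vertical} edges correspond to the vertices of $E$, and its squares correspond to the edges of $E$. The link of the vertex is bipartite, and it has no double edge because the labellings are immersions. Hence $X_0$ is non-positively curved.

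For $V=x_1\cdots x_n$ and $b\in B^n$, let $(V,b)\in\pi_1(X_0)$ denote the horizontal loop $(x_1,b_1)\cdots(x_n,b_n)$, and set $g_V:=(V,0)$. Given $w:\Sigma\to\mathbb Z_{>0}$, we assign the weight $w(x)$ to every horizontal edge $(x,b)$, and the weight $K:=m\cdot\max w$ to every vertical edge.

\begin{prop}\label{prop:Simulation}
For every $w$ and every word $U$ whose length is a power of $3$,
$$\tau_w(g_U)=\lim_{n\to+\infty}\frac{\mu_w(U^n)}{n}.$$
\end{prop}

Each inequality comes from one of the next two lemmas.

\begin{lemma}\label{lem:Conjugate}
If $V\equiv V'$ and $|V|$ is a power of $3$, then $g_V$ and $g_{V'}$ are conjugate.
\end{lemma}

\begin{proof}
The bottom and top labels of a closed directed path in $E$ are conjugate by a vertical edge. Write $V=x_1\cdots x_N$, and let $\theta$ be the cyclic shift of $B^N$, given by $(\theta s)_i=s_{i+1}$ with indices modulo $N$. For $s\in B^N$, consider the closed path of $D$ whose $i$th edge goes from $s_i$ to $s_{i+1}$ and carries the letter $x_i$. It shows that $(V,(\theta+1)s)$ is conjugate to $(V,(\theta-1)s)$.

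As $N$ is a power of the characteristic, $(\theta-1)^N=\theta^N-1=0$. Consequently $\theta+1=2+(\theta-1)$ is invertible, and $\nu:=(\theta-1)(\theta+1)^{-1}$ is nilpotent. We have just seen that $(V,b)$ is conjugate to $(V,\nu b)$ for every $b$. By iterating, $(V,b)$ is conjugate to $g_V$.

If $V'$ is obtained from $V$ by applying one rule, then some closed path of $T$ has labels $(V,b)$ and $(V',b)$ for some $b$. So $g_V$ and $g_{V'}$ are conjugate. The general case follows by induction.
\end{proof}

\begin{lemma}\label{lem:Lower}
For every word $V$, we have $\|g_V\|_w\geq\mu_w(V)$.
\end{lemma}

\begin{proof}
The universal cover $\widetilde X_0$ is a CAT(0) square complex, and a tree of spaces. Its vertex-spaces, which we call \emph{sheets}, are the lifts of the rose. Its edge-spaces, which we call \emph{strips}, have the form $\widetilde E\times[0,1]$, where $\widetilde E$ is the universal cover of $T$ or $D$. The two sides of a strip embed as subtrees in two sheets. Sheets are convex trees, because no square has two adjacent horizontal edges. In particular, a hyperplane is dual to at most one edge of a given sheet.

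We call two edges \emph{parallel} if they are dual to the same hyperplane. The \emph{$\Sigma$-label} of a directed horizontal path is obtained from its label by forgetting the coordinates in $B$.

\begin{claim}\label{claim:Excursion}
Let $f_1\cdots f_n$ be a directed path with $\Sigma$-label $U$ in a sheet $Z$. Let $\gamma$ be an edge path with both endpoints in $Z$, and let $v(\gamma)$ be its number of vertical edges. Assume that $\gamma$ traverses, in this order, edges $e_1,\ldots,e_n$ such that $e_i$ is parallel to $f_i$. Then
$$\mu_w(U)\leq\sum_{i=1}^nw(e_i)+K\,v(\gamma).$$
\end{claim}

We argue by induction on $v(\gamma)$. The path $\gamma$ is a concatenation of edges of $Z$ and of \emph{excursions}. An excursion leaves $Z$ along a vertical edge of a strip $\Xi$, follows a path $\gamma'$ with endpoints in the sheet $Z'$ on the other side of $\Xi$, and returns to $Z$ for the first time along a vertical edge of $\Xi$. If $e_i$ lies in $Z$, then $e_i=f_i$.

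Fix an excursion. The indices $i$ for which $e_i$ belongs to it form an interval $I$. Let $U_I$ be the corresponding subword of $U$. For $i\in I$, the hyperplane dual to $f_i$ meets both sides of $\Xi$, so it passes through a square of $\Xi$. The side of this square in $Z$ must be $f_i$. Let $f_i'$ be its side in $Z'$. As $\widetilde E$ embeds in $Z$, these squares lie over a directed path of $E$. The edges $f_i'$, $i\in I$, thus form a directed path in $Z'$. Let $U'_I$ be its $\Sigma$-label.

If this path of $E$ lies in $D$, then $U_I=U_I'$. If it lies in $T$, then deleting at most $m-1$ edges at each end leaves either nothing or a closed path at $o$. The two $\Sigma$-labels of a closed path at $o$ are equivalent. In both cases, there is an interval $J\subset I$ such that $|I\setminus J|\leq2(m-1)$ and $U_J\equiv U_J'$. We apply the induction hypothesis to $\gamma'$ and to the edges $f'_i$, $i\in J$, and obtain
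$$\mu_w(U_I)\leq\mu_w(U'_J)+2(m-1)\max w\leq\sum_{i\in I}w(e_i)+K\,\big(v(\gamma')+2\big).$$
We now sum over all excursions and over the edges $e_i$ lying in $Z$. Since $\mu_w$ is subadditive, Claim~\ref{claim:Excursion} follows.

To conclude, let $f_1\cdots f_n$ be a lift of the horizontal loop $g_V$, and let $\gamma$ be any edge path with the same endpoints. The hyperplanes $H_1,\ldots,H_n$ dual to $f_1,\ldots,f_n$ are distinct and pairwise disjoint, and each of them separates the endpoints of $\gamma$. Moreover, $H_i$ separates the origin of $\gamma$ from $H_{i+1}$. So Claim~\ref{claim:Excursion} applies, with $e_i$ the first edge of $\gamma$ dual to $H_i$. It shows that the weight of $\gamma$ is at least $\mu_w(V)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Simulation}]
Lemma~\ref{lem:Lower} gives $\|g_U^n\|_w\geq\mu_w(U^n)$ for all $n\geq 1$. Conversely, let $n$ be a power of $3$, and choose $V\equiv U^n$ of least weight. By Lemma~\ref{lem:Conjugate}, we have $n\tau_w(g_U)=\tau_w(g_V)\leq w(V)=\mu_w(U^n)$.
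\end{proof}

\subsection{A universal system}

A real $\beta$ is \emph{left-computable} if $-\beta$ is right-computable. Fix a computable function $r(j,t)\in\mathbb Q\cap[0,1]$, defined for $j\geq2$ and $t\geq0$ and non-decreasing in $t$, whose limits $\beta_j:=\lim_t r(j,t)$ satisfy the following conditions:
\begin{itemize}
\item every left-computable real in $[0,1]$ is equal to some $\beta_j$;
\item for $e\geq1$, we have $\beta_{2e+1}=1$ if the $e$th Turing machine halts, and $\beta_{2e+1}=0$ otherwise.
\end{itemize}
For the first condition, take $r(2e,t)$ to be the maximum of $0$ and of the rationals in $[0,1]$ printed by the $e$th machine within $t$ steps. For $j\geq2$, set $U_j:=a^{3^j-3}b^3$, a word of length $3^j$ in two letters $a,b$.

\begin{prop}\label{prop:System}
There exist a homogeneous system over an alphabet $\Sigma\supset\{a,b\}$, a subset $\Sigma_0\subset\Sigma$ and a letter $\hat1\in\Sigma_0$ such that the following hold for every $j\geq2$.
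\begin{itemize}
\item[(i)] If $V\equiv U_j^n$, then $|V|_{\hat1}\leq\beta_j|V|$.
\item[(ii)] If $\beta_j>0$, then for all large $n$ there is a word $V_n\equiv U_j^n$ over $\Sigma_0$, and these words can be chosen so that $|V_n|_{\hat1}/|V_n|\to\beta_j$.
\item[(iii)] If $\beta_j=0$ and $V\equiv U_j^n$, then at least a third of the letters of $V$ lie outside $\Sigma_0$.
\end{itemize}
\end{prop}

\begin{proof}
Compute $r(j,0),r(j,1),\ldots$ successively, stop after $\ell$ steps in total, and let $\rho(j,\ell)$ be the last value obtained, or $0$ if there is none. Then $\rho(j,\ell)\leq\beta_j$, and $\rho(j,\ell)\to\beta_j$ as $\ell\to+\infty$. Call a word $W$ of length $\ell$ over $\{0,1,2\}$ \emph{acceptable} if, setting $j:=|W|_2$, we have
$$j\geq2,\qquad\ell+3=k\cdot3^j\ \text{ for some integer }k\geq2,\qquad1\leq|W|_1\leq\rho(j,\ell)\,\ell.$$
The \emph{output} of $W$ is then the prefix of length $\ell$ of $U_j^k$.

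Acceptability can be tested, and the output computed, in linear space. So there is a deterministic linear bounded automaton, with tape alphabet $\Delta\supset\{0,1,2\}$, state-set $Q$, initial state $q_0$ and final state $q_f$, which behaves as follows. Started at the left end of a word $W$ over $\Delta$, it reaches $q_f$ if and only if $W$ is acceptable. At that moment, its head is at the left end and its tape contains the output of $W$, with $0$ standing for $a$ and $1$ for $b$.

We write a configuration as $\la PqP'\ra$, where $P,P'$ are words over $\Delta$, $q\in Q$, and the brackets are end-markers. The instructions are then rules $xqy\to v$, with $x\in\Delta\cup\{\la\}$, $q\in Q\setminus\{q_f\}$ and $y\in\Delta\cup\{\ra\}$. The word $v$ has length three, and consists of one state, of letters of $\Delta$, and of the brackets of $xqy$ in their original positions. There is at most one rule for each left-hand side.

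Our alphabet $\Sigma$ consists of $\Delta$, $Q$, the two brackets, and six new letters $a,b,s,\hat0,\hat1,\hat2$. Our rules are the instructions of the automaton, together with
$$\hat x\,s\to s\,x\quad(x=0,1,2),\qquad\la\,s\to\la\,q_0,$$
$$\la\,q_f\,0\to a\,\la\,q_f,\qquad\la\,q_f\,1\to b\,\la\,q_f,\qquad\la\,q_f\,\ra\to bbb.$$
Set $\Sigma_0:=\{\la\,,\ra,s,\hat0,\hat1,\hat2\}$.

A \emph{zone} is a word $\la PqP'\ra$, where its \emph{state} $q$ lies in $Q\cup\{s\}$ and $P,P'$ are words over $\Delta\cup\{\hat0,\hat1,\hat2\}$. There is at most one way to apply a rule forwards to a zone. The result is a zone, or a letter $a$ or $b$ followed by a zone, or $bbb$. A zone \emph{terminates} if repeated forward applications turn it into a word over $\{a,b\}$, called its \emph{value}. A word is \emph{good} if it is a concatenation of terminating zones and of letters $a,b$. Its value is obtained by replacing each zone with its value.

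\begin{claim}\label{claim:Good}
Applying a rule to a good word, in either direction, produces a good word with the same value.
\end{claim}

An occurrence of a left-hand side lies within a single zone, so the forward direction is clear. Consider an occurrence of a right-hand side. Either it lies within a single zone, or it consists of a letter $a$ or $b$ followed by the beginning of a zone, or it is a subword $bbb$ outside the zones. In each case, the backward application creates a zone whose unique forward step restores what was there before. This new zone terminates, and the value of the word is unchanged. Claim~\ref{claim:Good} is proved.

\begin{claim}\label{claim:Zone}
Let $V\equiv U_j^n$, and let $Z$ be a zone of $V$ containing one of the letters $s,\hat0,\hat1,\hat2$. Then there is an acceptable word $W$ such that $|W|=|Z|-3$, $|W|_2=j$ and $|W|_1\geq|Z|_{\hat1}$.
\end{claim}

By Claim~\ref{claim:Good}, the word $V$ is good and has value $U_j^n$. In the forward direction, hatted letters can only be removed while the state is $s$, and a state in $Q$ never becomes $s$. Since $Z$ terminates, its state is therefore $s$, and it evolves into $\la q_0W\ra$ for some word $W$ over $\Delta$. Every $\hat1$ has become a $1$ in the process, so $|W|_1\geq|Z|_{\hat1}$.

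In order to terminate, the zone must reach the state $q_f$. Hence $W$ is acceptable, and the value of $Z$ is $U_{j'}^k$ with $j'=|W|_2$ and $k\geq2$. This value contains $ba^{3^{j'}-3}b$ and is a subword of $U_j^n$, so $j'=j$. Claim~\ref{claim:Zone} is proved.

It follows that every zone $Z$ of $V$ satisfies $|Z|_{\hat1}\leq\beta_j|Z|$, which gives (i). If $\beta_j=0$, no acceptable word $W$ satisfies $|W|_2=j$. So the only letters of $\Sigma_0$ in $V$ are brackets. Each zone has two brackets and at least three letters, which gives (iii).

Finally, assume that $\beta_j>0$. Set $\ell:=n3^j-3$ and $h:=\min(\lfloor\rho(j,\ell)\ell\rfloor,\ell-j)$. For large $n$, the word $1^h0^{\ell-h-j}2^j$ is acceptable. The zone
$$V_n:=\la\,\hat1^h\,\hat0^{\ell-h-j}\,\hat2^j\,s\,\ra$$
then has value $U_j^n$, and $h/\ell\to\beta_j$. This proves (ii).
\end{proof}

\subsection{Translation spectra and conjugate powers}

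Let $X_0$ be the square complex associated to the system of Proposition~\ref{prop:System}. Set $G_0:=\pi_1(X_0)$ and $g_j:=g_{U_j}$.

\begin{proof}[Proof of Theorem~\ref{thm:Universal}]
Give weight $1$ to the letter $\hat1$ and weight $2$ to the other letters, so that $w(V)=2|V|-|V|_{\hat1}$. By items (i) and (ii) of Proposition~\ref{prop:System}, the sequence $\mu_w(U_j^n)/n$ converges to $3^j(2-\beta_j)$. Let $X:=X_0\vee R$ and $S$ be given by Lemma~\ref{lem:Weights}. Proposition~\ref{prop:Simulation} yields
$$\tau_S(g_j)=3^j(2-\beta_j)\quad\text{for every }j\geq2.$$

Let $\alpha>0$ be right-computable, and choose a rational $\lambda$ with $1<\lambda\alpha<2$. Then $2-\lambda\alpha=\beta_j$ for some $j$, so $\tau_S(g_j)=3^j\lambda\alpha$. Writing $3^j\lambda=k/n$ with $k,n$ positive integers, we get $\tau_{S^k}(g_j^n)=\alpha$. This proves (i).

For $j=2e+1$, the number $\tau_S(g_j)$ equals $3^j$ if the $e$th machine halts, and $2\cdot3^j$ otherwise. As $g_j$ is computable from $j$, an algorithm as in (ii) would solve the halting problem.
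\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Power}]
Let $R_0\subset X_0$ be the rose with edge-set $\Sigma_0\times B$, and set $C:=\pi_1(R_0)\leq G_0$. Glue two copies of $X_0$ along $R_0$. The link of the vertex is still bipartite without double edges, so the resulting complex is non-positively curved. Its fundamental group is the double $G_0\ast_CG_0'$. Let $g_j'\in G_0'$ be the copy of $g_j$. It suffices to show that $g_j$ and $g_j'$ have conjugate non-zero powers if and only if $\beta_j>0$.

Assume that $\beta_j>0$, and let $n$ be a large power of $3$. By Proposition~\ref{prop:System}(ii) and Lemma~\ref{lem:Conjugate}, both $g_j^n$ and $(g_j')^n$ are conjugate to $g_{V_n}\in C$.

Conversely, assume that $g_j^n$, with $n\geq1$, is conjugate to a power of $g_j'$. Then $g_j^n$ fixes vertices of both types in the Bass--Serre tree, hence an edge at the vertex stabilised by $G_0$. So $g_j^n$ is conjugate in $G_0$ to a cyclically reduced word $P$ in the edges of $R_0$. Sheets being convex, the translation length of a cyclically reduced horizontal word in the one-skeleton of $\widetilde X_0$ is its length. Thus $|P|=n3^j$.

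Now give weight $1$ to the letters of $\Sigma_0$ and weight $2$ to the others. We get $n\tau_w(g_j)\leq|P|$, that is, $\tau_w(g_j)\leq3^j$. If $\beta_j$ were zero, Propositions~\ref{prop:Simulation} and~\ref{prop:System}(iii) would give $\tau_w(g_j)\geq\frac43\cdot3^j$. Hence $\beta_j>0$.
\end{proof}

\section{Products of free groups}

From now on, $F$ denotes the free group with basis $\{a,b,c,z\}$.

\begin{definition}
A group $G$ has the \emph{extension property} if there is a homomorphism $\iota:F\times F\to G$ such that, for all quasimorphisms $q_1,q_2$ of $F$, there is a quasimorphism $Q$ of $G$ for which $Q(\iota(x,y))-q_1(x)-q_2(y)$ is bounded on $F\times F$.
\end{definition}

The purpose of this section is to prove the following criterion.

\begin{thm}\label{thm:Criterion}
If a finitely generated group $G$ has the extension property, then $\tau_S(g)=3+\sqrt5$ for some generating set $S$ and some $g\in G$.
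\end{thm}

\subsection{The Fibonacci quasimorphism}

Set $\varphi:=(1+\sqrt5)/2$. We will use the identities $\varphi^3-1=2\varphi$ and $\varphi^3+1=2\varphi^2=3+\sqrt5$. Let $\sigma$ be the substitution $a\mapsto ab$, $b\mapsto a$. Let $\mathcal F$ be the set of non-empty subwords of the words $\sigma^k(a)$, $k\geq0$, and of their reverses.

For a word $W=x_1\cdots x_k$ over $\{a,b,z\}$, define two elements of $F$ by
$$[W]^+:=x_1c\,x_2c\cdots x_kc\qquad\text{and}\qquad[W]^-:=x_1^{-1}c^{-1}x_2^{-1}c^{-1}\cdots x_k^{-1}c^{-1}.$$
They are related by
\begin{equation}\label{eq:Reverse}
c^{-1}[W]^-c=\big([W^\rev]^+\big)^{-1}.
\end{equation}
For a word $W$ over $\{a,b\}$, define three elements of $F\times F$ by
$$\mathsf p(W):=\big([\sigma W]^+,[W]^-\big),\quad\mathsf r(W):=\big([W]^-,[W]^+\big),\quad\mathsf d(W):=\big([z^{|W|}]^-,[W]^-\big).$$
The maps $\mathsf p,\mathsf r,\mathsf d$ are monoid homomorphisms. Informally, $\mathsf p$ moves a word from the second stack to the first while applying $\sigma$, $\mathsf r$ moves it back, and $\mathsf d$ converts it into a power of $g_0:=(z^{-1}c^{-1},1)$.

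\begin{prop}\label{prop:Calibration}
There are antisymmetric quasimorphisms $q_1,q_2$ of $F$ such that $q(x,y):=q_1(x)+q_2(y)$ has the following properties.
\begin{itemize}
\item[(i)] If $s_i\in\{\mathsf p(W_i),\mathsf r(W_i),\mathsf d(W_i)\}$ for $1\leq i\leq n$, then $q(s_1\cdots s_n)\leq\sum_i|W_i|$.
\item[(ii)] If $W\in\mathcal F$ and $s\in\{\mathsf p(W),\mathsf r(W),\mathsf d(W)\}$, then $q(s)\geq|W|-28$.
\item[(iii)] For $n\geq1$, we have $q(g_0^n)=(3+\sqrt5)n-12$.
\end{itemize}
\end{prop}

We first need a way to measure how far a word is from lying in $\mathcal F$. Let $u$ be the additive function on positive words given by $u(a)=\varphi^{-2}$, $u(b)=-\varphi^{-1}$ and $u(c)=u(z)=0$. For every word $W$ over $\{a,b\}$, checking on the two letters shows that
\begin{equation}\label{eq:Eigen}
|\sigma W|=\varphi|W|+u(W)\qquad\text{and}\qquad u(\sigma W)=-\varphi^{-1}u(W).
\end{equation}
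For a positive word $P$, set
$$\var(P):=\max\sum_i\big(|u(P_i)|-1\big),$$
where the maximum runs over all families of pairwise disjoint subwords $P_i$ of $P$, the empty family included. This is a discrete truncated variation \cite{Loc}. Maximising over disjoint subwords is also the idea behind the counting quasimorphisms of \cite{Fuj}. Notice that $\var(P)\geq\max(0,|u(P)|-1)$, and that $\var(P)$ does not change if we reverse $P$ or delete its letters $c$ and $z$.

\begin{lemma}\label{lem:Variation}
The following assertions hold.
\begin{itemize}
\item[(i)] For all positive words $P,P'$, we have $0\leq\var(PP')-\var(P)-\var(P')\leq1$.
\item[(ii)] For every word $W$ over $\{a,b\}$, we have $\var(\sigma W)\leq\varphi^{-1}\var(W)$.
\item[(iii)] If $W\in\mathcal F$, then $\var(W)=\var(\sigma W)=0$ and $|u(W)|\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
The lower bound in (i) is clear. For the upper bound, at most one member of a family straddles the junction between $P$ and $P'$, and cutting it in two decreases the sum by at most $1$.

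For (ii), divide $\sigma W$ into the blocks $ab$ and $a$ that are the images of the letters of $W$. Given disjoint subwords $P_i$ of $\sigma W$, move one step to the left each endpoint that lies in the middle of a block $ab$. We obtain words $\sigma W_i$, where the $W_i$ are disjoint, possibly empty, subwords of $W$. The difference $u(P_i)-u(\sigma W_i)$ is $0$ or $\pm u(a)$. Using \eqref{eq:Eigen} and $1-\varphi^{-2}=\varphi^{-1}$, we get
$$|u(P_i)|-1\leq\varphi^{-1}|u(W_i)|+\varphi^{-2}-1=\varphi^{-1}\big(|u(W_i)|-1\big).$$
Summing over $i$ proves (ii).

Since $\var(a)=0$, item (ii) shows that $\var(\sigma^k(a))=0$ for all $k$. So $\var$ vanishes on $\mathcal F$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Calibration}]
For a positive word $P$, set
\begin{align*}
v_1(P)&:=2\varphi\,(|P|_a+|P|_b)-2\varphi^2|P|_z+2\varphi^3\var(P),\\
v_2(P)&:=\varphi^3(|P|_a+|P|_b)+2\varphi^3\var(P).
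\end{align*}
Set $f_i(P):=v_i(P)-12$ if $P$ ends with $c$, and $f_i(P):=v_i(P)+12$ otherwise. By Lemmas~\ref{lem:Runs} and~\ref{lem:Variation}(i), $q_i:=\hat f_i$ is an antisymmetric quasimorphism.

Let $W$ be a non-empty word over $\{a,b,z\}$. The word $[W]^+$ ends with $c$, whereas the inverse of $[W]^-$ does not. Hence
\begin{equation}\label{eq:Run}
q_i([W]^+)=v_i(W)-12\qquad\text{and}\qquad q_i([W]^-)=-v_i(W)-12.
\end{equation}
Taking $W=z^n$ gives (iii). For a non-empty word $W$ over $\{a,b\}$, equations \eqref{eq:Eigen} and \eqref{eq:Run}, together with $2\varphi^2-\varphi^3=1$, give
\begin{align*}
q(\mathsf p(W))+24&=v_1(\sigma W)-v_2(W)=|W|+2\varphi\,u(W)+2\varphi^3\big(\var(\sigma W)-\var(W)\big),\\
q(\mathsf r(W))+24&=v_2(W)-v_1(W)=|W|,\\
q(\mathsf d(W))+24&=-v_1(z^{|W|})-v_2(W)=|W|-2\varphi^3\var(W).
\end{align*}
Item (ii) now follows from Lemma~\ref{lem:Variation}(iii), since $24+2\varphi<28$. Moreover, these three quantities are always at most $|W|+2\varphi$. For the first one, this is because Lemma~\ref{lem:Variation}(ii) gives
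$$2\varphi^3\big(\var(\sigma W)-\var(W)\big)\leq-2\varphi\,\var(W)\leq-2\varphi\,\big(u(W)-1\big).$$

We turn to (i). As $\mathsf p,\mathsf r,\mathsf d$ are homomorphisms, we may assume that $n\geq1$, that the $W_i$ are non-empty, and that consecutive factors $s_i$ are of different kinds. Each coordinate of $s_1\cdots s_n$ is a concatenation of words $[W]^\pm$. Such a concatenation is reduced, because these words end with $c^{\pm1}$ and begin with another letter. Each of its runs is again of the form $[W]^\pm$, so its contribution is given by \eqref{eq:Run}.

The sign patterns of $\mathsf p$, $\mathsf r$ and $\mathsf d$ are $(+,-)$, $(-,+)$ and $(-,-)$. So, at each of the $n-1$ junctions, a new run starts in at least one coordinate. The two coordinates thus have at least $n+1$ runs in total. At each junction, a run continues in at most one coordinate, and by Lemma~\ref{lem:Variation}(i) cutting it there changes $v_1$ or $v_2$ by at most $2\varphi^3$. Therefore
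$$q(s_1\cdots s_n)\leq\sum_{i=1}^n\big(|W_i|+2\varphi\big)+2\varphi^3(n-1)-12(n+1).$$
Since $2\varphi+2\varphi^3<12$, this proves (i).
\end{proof}

\subsection{Irrational translation numbers}

\begin{proof}[Proof of Theorem~\ref{thm:Criterion}]
Let $q$ be given by Proposition~\ref{prop:Calibration}, and let $\iota$ and $Q$ be given by the extension property. We may assume that $Q$ is antisymmetric. Fix a generating set $S_0$ of $G$. Let $C$ be a common upper bound for the defect of $Q$, for $|Q\circ\iota-q|$, and for $|Q|$ on $S_0$. Choose an integer $M\geq\max(28,4C)$, and set
$$S_+:=\big\{\iota\mathsf p(W),\ \iota\mathsf r(W),\ \iota\mathsf d(W)\mid W\in\mathcal F,\ |W|=M\big\},\qquad S:=S_0\cup S_+\cup S_+^{-1}.$$
We will show that $h:=\iota(g_0)$ satisfies $\tau_S(h)=(3+\sqrt5)/M$. The theorem follows by taking $g:=h^M$.

\begin{claim}\label{claim:LowerQ}
For every $x\in G$, we have $Q(x)\leq M\|x\|_S+C$.
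\end{claim}

For $s\in S_+$, Proposition~\ref{prop:Calibration}(ii) gives $Q(s)\geq-C$, hence $Q(s^{-1})\leq C$. So $Q\leq C$ on $S\setminus S_+$. Take a shortest word representing $x$, with $n_1$ letters in $S_+$ and $n_2$ other letters. Cut it into these $n_2$ letters and at most $n_2+1$ blocks of letters from $S_+$. By Proposition~\ref{prop:Calibration}(i), the value of $Q$ on a block of length $k$ is at most $Mk+C$. As there are at most $2n_2$ cuts,
$$Q(x)\leq Mn_1+(n_2+1)C+n_2C+2n_2C\leq M(n_1+n_2)+C.$$
Claim~\ref{claim:LowerQ} is proved. Combined with Proposition~\ref{prop:Calibration}(iii), it gives $\tau_S(h)\geq(3+\sqrt5)/M$.

For the opposite inequality, cut a word $W\in\mathcal F$ into subwords of length $M$ and a shorter remainder. We see that $\iota\mathsf p(W)$, $\iota\mathsf r(W)$ and $\iota\mathsf d(W)$ have $S$-length at most $|W|/M+O(1)$, where the constant does not depend on $W$.

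Set $W_k:=\sigma^k(a)$, $n_k:=|W_k|$, $y_k:=(1,[W_k^\rev]^+)$, $c_1:=(c,1)$ and $c_2:=(1,c)$. It follows from \eqref{eq:Reverse} that
\begin{align*}
y_k\cdot c_2^{-1}\mathsf p(W_k)c_2&=([W_{k+1}]^+,1),\\
([W_{k+1}]^+,1)\cdot c_1^{-1}\mathsf r(W_{k+1}^\rev)c_1&=y_{k+1},\\
y_k\cdot c_2^{-1}\mathsf d(W_k)c_2&=g_0^{n_k}.
\end{align*}
Starting from $y_0$, we use the first two identities $k$ times, and then the third one. The $n_k$ satisfy the Fibonacci recursion, so
$$\|h^{n_k}\|_S\leq\frac1M\Big(\sum_{i=0}^{k-1}(n_i+n_{i+1})+n_k\Big)+O(k)\leq\frac{n_{k+3}+n_k}{M}+O(k).$$
Dividing by $n_k$ and letting $k\to+\infty$, we conclude that $\tau_S(h)\leq(\varphi^3+1)/M=(3+\sqrt5)/M$.
\end{proof}

\subsection{Some examples}

\begin{prop}\label{prop:Products}
A group that retracts onto a direct product of two acylindrically hyperbolic groups has the extension property.
\end{prop}

\begin{proof}
An acylindrically hyperbolic group contains a hyperbolically embedded subgroup isomorphic to $F\times K$, with $K$ finite; see \cite[Theorem~1.2]{Osi} and \cite[Theorem~6.14]{DGO}. Every antisymmetric quasimorphism of a hyperbolically embedded subgroup is at bounded distance from the restriction of a quasimorphism of the ambient group \cite[Theorem~4.2]{HO}. So each factor of the product contains a copy of $F$ whose quasimorphisms all extend, up to a bounded error. It remains to add the two extensions and to precompose with the retraction.
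\end{proof}

For instance, if a graph contains an induced $4$-cycle, then killing the other vertices retracts its right-angled Artin group onto $F_2\times F_2$.

\section{Mapping class groups}

Let $\mathscr S$ be the orientable surface of genus $\mathsf g$ with $\mathsf p$ punctures, where $3\mathsf g-3+\mathsf p\geq3$. The remaining cases of Theorem~\ref{thm:Irrational} will follow from the next statement.

\begin{prop}\label{prop:MCG}
The group $\Mod(\mathscr S)$ has the extension property. Moreover, $\iota$ can be chosen so that it sends the bases of the two factors to products of Dehn twists about curves lying in two disjoint subsurfaces, one for each factor.
\end{prop}

The idea is to encode the letters of $F$ by large twisting numbers. These can be read off from an arbitrary mapping class, and the resulting words behave like the sides of a tripod.

\subsection{Annular projections}

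A \emph{curve} is an isotopy class of essential simple closed curves, and two curves \emph{cross} if their geometric intersection number is positive. The Dehn twist about $\gamma$ is denoted by $T_\gamma$. When $\alpha$ and $\beta$ both cross $\gamma$, we denote by $d_\gamma(\alpha,\beta)$ the diameter of the union of their projections to the annulus around $\gamma$. These numbers are $\Mod(\mathscr S)$-invariant, and each $d_\gamma$ is symmetric and satisfies the triangle inequality. There is a constant $\theta>0$ for which the following standard facts hold; see \cite{MM}, \cite{Beh} and \cite[Section~5]{BBF}.
\begin{itemize}
\item[(A1)] If $\alpha$ crosses $\gamma$, then $\big|d_\gamma(\alpha,T_\gamma^n\alpha)-|n|\big|\leq\theta$ for all $n\in\mathbb Z$.
\item[(A2)] If $\alpha,\beta,\gamma$ pairwise cross and $d_\gamma(\alpha,\beta)>\theta$, then $d_\alpha(\gamma,\beta)\leq\theta$.
\item[(A3)] Given $\alpha$ and $\beta$, only finitely many $\gamma$ satisfy $d_\gamma(\alpha,\beta)>\theta$.
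\end{itemize}

By \cite[Proposition~5.8]{BBF}, there is a finite-index normal subgroup $\Gamma\leq\Mod(\mathscr S)$ such that any two distinct curves in the same $\Gamma$-orbit cross. We call these orbits \emph{classes}. There are finitely many classes, and $\Mod(\mathscr S)$ permutes them.

Facts (A1)--(A3) allow us to apply \cite[Theorem~4.1]{BBFS} to a class, equivariantly with respect to its stabiliser. We do so for one class in each $\Mod(\mathscr S)$-orbit, and transport the result to the other classes. We obtain $\Mod(\mathscr S)$-invariant numbers $d'_\gamma(\alpha,\beta)$, defined for $\alpha,\beta\neq\gamma$ in the class of $\gamma$. Each $d'_\gamma$ is symmetric and satisfies the triangle inequality. Write $\alpha\sim_\gamma\beta$ if the functions $d'_\gamma(\alpha,\cdot)$ and $d'_\gamma(\beta,\cdot)$ coincide. After increasing $\theta$, the following hold.
\begin{itemize}
\item[(B1)] We have $|d'_\gamma(\alpha,\beta)-d_\gamma(\alpha,\beta)|\leq\theta$ and $d'_\gamma(\alpha,\alpha)\leq\theta$.
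\item[(B2)] If $d'_\gamma(\alpha,\beta)>\theta$, then $\gamma\sim_\alpha\beta$.
\end{itemize}

Let $K\geq2\theta$. For $\alpha,\beta$ in the same class, let $\Pi(\alpha,\beta)$ be the finite set of curves $\gamma\neq\alpha,\beta$ of this class such that $d'_\gamma(\alpha,\beta)>K$. According to \cite[Lemma~2.2 and Proposition~2.3]{BBFS}, for distinct $\gamma,\gamma'\in\Pi(\alpha,\beta)$ the conditions
$$d'_\gamma(\alpha,\gamma')>\theta,\qquad\gamma\sim_{\gamma'}\alpha,\qquad\gamma'\sim_\gamma\beta$$
are equivalent. They define a total order $\gamma<\gamma'$, which is reversed when $\alpha$ and $\beta$ are exchanged. Let $\omega(\alpha,\beta)$ be the sequence of the numbers $d'_\gamma(\alpha,\beta)$, $\gamma\in\Pi(\alpha,\beta)$, listed in this order. Thus $\omega(\beta,\alpha)=\omega(\alpha,\beta)^\rev$, and $\omega(\alpha,\alpha)$ is empty.

We need a version of \cite[Lemma~3.6]{BBFS} that keeps track of these numbers.

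\begin{lemma}\label{lem:Tripod}
Let $\alpha,\beta,\delta$ be three distinct curves of the same class. There are sequences $\omega_\alpha,\omega_\beta,\omega_\delta$ such that $\omega(\alpha,\beta)$ is the concatenation of $\omega_\alpha$, of at most two terms, and of $\omega_\beta^\rev$; and similarly for the pairs $(\beta,\delta)$ and $(\delta,\alpha)$.
\end{lemma}

\begin{proof}
Set $\Pi_\alpha:=\{\gamma\in\Pi(\alpha,\beta)\mid\gamma\neq\delta,\ \beta\sim_\gamma\delta\}$. For $\gamma\in\Pi_\alpha$, we have $d'_\gamma(\alpha,\beta)=d'_\gamma(\alpha,\delta)$, so the definition is symmetric in $\beta$ and $\delta$. The orders of $\Pi(\alpha,\beta)$ and $\Pi(\alpha,\delta)$ agree on $\Pi_\alpha$, since both are given by the condition $d'_\gamma(\alpha,\gamma')>\theta$. Let $\omega_\alpha$ be the resulting sequence of numbers. Define $\Pi_\beta,\Pi_\delta,\omega_\beta,\omega_\delta$ in the same way. By (B1), the sets $\Pi_\alpha$ and $\Pi_\beta$ are disjoint.

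Let $\gamma<\gamma'$ in $\Pi(\alpha,\beta)$, and assume that $\gamma'=\delta$ or $d'_{\gamma'}(\alpha,\delta)>\theta$. We claim that $\gamma\in\Pi_\alpha$. As $\gamma'\sim_\gamma\beta$, this is clear if $\gamma'=\delta$. Otherwise, $\gamma\sim_{\gamma'}\alpha$ gives $d'_{\gamma'}(\gamma,\delta)>\theta$. Hence $\gamma\neq\delta$, and $\gamma'\sim_\gamma\delta$ by (B2). So $\beta\sim_\gamma\delta$, as claimed.

In particular, $\Pi_\alpha$ is an initial segment of $\Pi(\alpha,\beta)$. Symmetrically, $\Pi_\beta$ is a final segment. Finally, let $\gamma_1<\gamma_2<\gamma_3$ in $\Pi(\alpha,\beta)$. Since $K\geq2\theta$, either $\gamma_2=\delta$, or one of $d'_{\gamma_2}(\alpha,\delta)$ and $d'_{\gamma_2}(\beta,\delta)$ exceeds $\theta$. So $\gamma_1\in\Pi_\alpha$ or $\gamma_3\in\Pi_\beta$. It follows that at most two elements of $\Pi(\alpha,\beta)$ lie outside $\Pi_\alpha\cup\Pi_\beta$.
\end{proof}

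\subsection{Extending quasimorphisms}

\begin{proof}[Proof of Proposition~\ref{prop:MCG}]
Since $3\mathsf g-3+\mathsf p\geq3$, the surface contains two disjoint essential subsurfaces $Y_1,Y_2$, each a one-holed torus or a four-holed sphere, where holes may be punctures. We say that a curve \emph{lies in} $Y_i$ if it is a non-peripheral curve of $Y_i$. Any two distinct curves lying in $Y_i$ cross. A \emph{boundary curve} is an essential boundary component of $Y_1$ or $Y_2$. Notice that no class contains both a curve lying in $Y_1$ and a curve lying in $Y_2$.

We choose a basepoint $\beta_{\mathcal Y}$ in each class $\mathcal Y$. If possible, we take it lying in $Y_1$ or $Y_2$. Failing that, we take it crossing no boundary curve if possible, and arbitrarily otherwise. For $i=1,2$, fix a class $\mathcal Y_i$ containing infinitely many curves lying in $Y_i$. Among these curves, choose twelve distinct ones $\alpha_{i,x,k}$, indexed by $x\in\{a,b,c,z\}$ and $k\in\{1,2,3\}$, all different from the basepoints.

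Let $\mathcal P$ be the finite set formed by the basepoints, the boundary curves and the $\alpha_{i,x,k}$. By (A3), there is a constant $L$ such that $d_\gamma(\delta,\delta')\leq L$ for all $\delta,\delta'\in\mathcal P$ and all $\gamma$ crossing both. Set $K:=2L+5\theta$. Choose twenty-four integers $n_{i,x,k}\geq3K$, divisible by the index of $\Gamma$ and pairwise differing by at least $2K$. Define homomorphisms $\iota_i:F\to\Gamma$ by
$$\iota_i(x):=T_{\alpha_{i,x,1}}^{n_{i,x,1}}\,T_{\alpha_{i,x,2}}^{n_{i,x,2}}\,T_{\alpha_{i,x,3}}^{n_{i,x,3}}\qquad(x\in\{a,b,c,z\}).$$
Their images commute, so $\iota(x_1,x_2):=\iota_1(x_1)\iota_2(x_2)$ defines a homomorphism.

Substituting these formulas in the reduced word of $x_i\in F$ gives an expression
$$\iota_i(x_i)=T_{\alpha_1}^{m_1}\cdots T_{\alpha_r}^{m_r}$$
in which consecutive curves are distinct. We call $(|m_1|,\ldots,|m_r|)$ the \emph{code} of $\iota_i(x_i)$.

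\begin{claim}\label{claim:Code}
Let $h:=\iota(x_1,x_2)$, let $\mathcal Y$ be a class, and set $\beta:=\beta_{\mathcal Y}$. If $\mathcal Y=\mathcal Y_i$, then $\omega(\beta,h\beta)$ is the code of $\iota_i(x_i)$, up to an error less than $K$ in each term. If $\mathcal Y\notin\{\mathcal Y_1,\mathcal Y_2\}$, then $\omega(\beta,h\beta)$ is empty.
\end{claim}

Suppose that a curve $\gamma\in\mathcal Y\setminus\{\beta,h\beta\}$ crosses a boundary curve $\delta$. Since $h\delta=\delta$,
$$d_\gamma(\beta,h\beta)\leq d_\gamma(\beta,\delta)+d_{h^{-1}\gamma}(\delta,\beta)\leq2L,$$
so $\gamma\notin\Pi(\beta,h\beta)$. If $\beta$ lies in neither $Y_1$ nor $Y_2$, then either $h\beta=\beta$ or every curve of $\mathcal Y$ crosses a boundary curve. In both cases $\omega(\beta,h\beta)$ is empty.

Assume now that $\beta$ lies in $Y_i$, so that $h\beta=\iota_i(x_i)\beta$. We may assume that $x_i\neq1$. Every other curve of $\mathcal Y$ crosses $\beta$, so it crosses a boundary curve or lies in $Y_i$. Only the curves lying in $Y_i$ remain to be considered. With the above notation, set $h_t:=T_{\alpha_1}^{m_1}\cdots T_{\alpha_t}^{m_t}$ and
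$$\gamma_0:=\beta,\qquad\gamma_t:=h_{t-1}\alpha_t\quad(1\leq t\leq r),\qquad\gamma_{r+1}:=h\beta.$$
All these curves lie in $Y_i$, and $\gamma_1,\ldots,\gamma_r$ belong to $\mathcal Y_i$. Put $\alpha_0=\alpha_{r+1}:=\beta$. Then $(\gamma_t,\gamma_{t+1})=h_t(\alpha_t,\alpha_{t+1})$ is a translate of a pair of distinct curves of $\mathcal P$. Also, for $1\leq t\leq r$,
$$(\gamma_{t-1},\gamma_t,\gamma_{t+1})=h_{t-1}\big(\alpha_{t-1},\alpha_t,T_{\alpha_t}^{m_t}\alpha_{t+1}\big).$$
By (A1), the number $d_{\gamma_t}(\gamma_{t-1},\gamma_{t+1})$ is therefore within $L+\theta$ of $|m_t|$. In particular, it exceeds $2\theta$.

The usual ping-pong argument with Behrstock's inequality, as in \cite{CLM}, now shows that $\gamma_s\neq\gamma_t$ and $d_{\gamma_t}(\gamma_s,\gamma_{t-1})\leq\theta$ whenever $s<t$. Indeed, this is clear for $t=s+1$. If it holds for some $t\leq r$, then $d_{\gamma_t}(\gamma_s,\gamma_{t+1})>\theta$, so $\gamma_s\neq\gamma_{t+1}$ and (A2) gives the inequality for $t+1$. The symmetric statement holds for $s>t$. Consequently,
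\begin{equation}\label{eq:PingPong}
\big|d_{\gamma_t}(\gamma_s,\gamma_{s'})-|m_t|\big|\leq L+3\theta\qquad\text{whenever }s<t<s'.
\end{equation}
If $\mathcal Y=\mathcal Y_i$, it follows from \eqref{eq:PingPong} and (B1) that $\gamma_1<\cdots<\gamma_r$ belong to $\Pi(\beta,h\beta)$, and that $d'_{\gamma_t}(\beta,h\beta)$ is within $L+4\theta<K$ of $|m_t|$.

Finally, let $\gamma\in\mathcal Y$ be a curve lying in $Y_i$ and distinct from all the $\gamma_t$. For $1\leq t\leq r$, equation \eqref{eq:PingPong} shows that one of $d_{\gamma_t}(\gamma,\gamma_0)$ and $d_{\gamma_t}(\gamma,\gamma_{r+1})$ exceeds $\theta$. By (A2), we get $d_\gamma(\gamma_0,\gamma_t)\leq\theta$ or $d_\gamma(\gamma_t,\gamma_{r+1})\leq\theta$. Let $t\in\{0,\ldots,r\}$ be maximal such that $d_\gamma(\gamma_0,\gamma_t)\leq\theta$. Then $d_\gamma(\gamma_{t+1},\gamma_{r+1})\leq\theta$, so
$$d_\gamma(\beta,h\beta)\leq2\theta+d_\gamma(\gamma_t,\gamma_{t+1})\leq L+2\theta.$$
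Hence $\gamma\notin\Pi(\beta,h\beta)$, and Claim~\ref{claim:Code} is proved.

We now decode a finite sequence $\omega$ of real numbers as an element $\Lambda(\omega)\in F\times F$. Consider each triple of consecutive terms. If it differs from $(n_{i,x,1},n_{i,x,2},n_{i,x,3})$ by less than $K$ in each entry, it contributes the generator $x$ of the $i$th factor. If its reverse does, it contributes the inverse of this generator. Otherwise, it contributes nothing. The spacing of the $n_{i,x,k}$ makes this unambiguous. We let $\Lambda(\omega)$ be the product of the contributions, from left to right.

By construction, $\Lambda(\omega^\rev)=\Lambda(\omega)^{-1}$. If $\omega$ is the concatenation of $\omega'$, of at most two terms, and of $\omega''$, then $\Lambda(\omega)=\Lambda(\omega')\,e\,\Lambda(\omega'')$ for some $e$ of length at most $4$. Also, Claim~\ref{claim:Code} shows that, for $h=\iota(x_1,x_2)$,
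\begin{equation}\label{eq:Decode}
\Lambda\big(\omega(\beta_{\mathcal Y},h\beta_{\mathcal Y})\big)=
\begin{cases}(x_1,1)&\text{if }\mathcal Y=\mathcal Y_1,\\(1,x_2)&\text{if }\mathcal Y=\mathcal Y_2,\\(1,1)&\text{otherwise.}\end{cases}
\end{equation}
Indeed, in a code, an exponent $n_{i,x,2}$ only occurs in the middle of the triple coming from a letter $x^{\pm1}$.

Let $q_1,q_2$ be quasimorphisms of $F$, which we may assume to be antisymmetric, and set $q(x,y):=q_1(x)+q_2(y)$. For $\alpha,\beta$ in the same class, define
$$R(\alpha,\beta):=q\big(\Lambda(\omega(\alpha,\beta))\big).$$
The function $R$ is $\Mod(\mathscr S)$-invariant and antisymmetric. In the notation of Lemma~\ref{lem:Tripod}, $R(\alpha,\beta)$ is at uniformly bounded distance from $q(\Lambda(\omega_\alpha))-q(\Lambda(\omega_\beta))$. So $R(\alpha,\beta)+R(\beta,\delta)-R(\alpha,\delta)$ is uniformly bounded; it vanishes if two of the three curves coincide. Summing over the finitely many classes, set
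$$Q(f):=\sum_{\mathcal Y}R\big(\beta_{\mathcal Y},f\beta_{f^{-1}\mathcal Y}\big)\qquad(f\in\Mod(\mathscr S)).$$
For $f,f'\in\Mod(\mathscr S)$, inserting the curve $f\beta_{f^{-1}\mathcal Y}$ in each term of $Q(ff')$ shows that, up to a uniformly bounded error,
$$Q(ff')=\sum_{\mathcal Y}R\big(\beta_{\mathcal Y},f\beta_{f^{-1}\mathcal Y}\big)+\sum_{\mathcal Y}R\big(\beta_{f^{-1}\mathcal Y},f'\beta_{f'^{-1}f^{-1}\mathcal Y}\big)=Q(f)+Q(f').$$
Thus $Q$ is a quasimorphism. The image of $\iota$ lies in $\Gamma$, which preserves every class, so \eqref{eq:Decode} gives $Q(\iota(x_1,x_2))=q_1(x_1)+q_2(x_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Irrational}]
By Theorem~\ref{thm:Criterion}, it suffices to check the extension property. For the first two families, this is done in Propositions~\ref{prop:Products} and~\ref{prop:MCG}.

The braid group on $n\geq5$ strands is the mapping class group of a disc with $n$ punctures. Capping the boundary with a punctured disc gives a homomorphism to $\Mod(\mathscr S)$, where $\mathscr S$ is the sphere with $n+1\geq6$ punctures. Every Dehn twist of $\mathscr S$ lifts to a Dehn twist of the disc, and the lifts of twists about disjoint curves commute. So the homomorphism $\iota$ of Proposition~\ref{prop:MCG} lifts to the braid group. Pulling back the quasimorphisms $Q$ gives the extension property.
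\end{proof}

\end{document}
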